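\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Rbar{\overline{\mathbb{R}}{}^n}
\newcommand\dotprod[2]{\langle{#1},{#2}\rangle}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Horofunctions, M\"obius maps, and Apollonian isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension, each surjective isometry of the Apollonian
metric is the restriction of a M\"obius transformation. This answers a question
of Beardon, which had been settled in the plane and for sets with regular
boundary. We also describe all the isometries when the Apollonian distance is
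only a pseudo-metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and give $\Rbar:=\R^n\cup\{\infty\}$ the chordal distance $\chi$.
Take an open subset $G$ of $\Rbar$ having at least two boundary points.
The \emph{Apollonian metric} of $G$ is
\begin{align}
\label{eqn:apollonian}
\alpha_G(x,y):=\max_{a,b\in\partial G}
   \log\frac{\chi(x,a)\,\chi(y,b)}{\chi(y,a)\,\chi(x,b)},
\qquad\text{for $x,y\in G$}.
\end{align}
When $G$ is a ball, this is the hyperbolic metric. In general it is a
pseudo-metric, and it separates points exactly when $G$ is a ball or
$\partial G$ lies in no hypersphere. Balls and spheres are meant in the sense
of M\"obius geometry, so half-spaces count as balls and hyperplanes as
hyperspheres.

We call a map $f\colon G\to G'$ between two such sets an \emph{isometry} if
$\alpha_{G'}(fx,fy)=\alpha_G(x,y)$ for all $x,y\in G$. We do not require
continuity. Since~(\ref{eqn:apollonian}) involves only cross ratios, every
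M\"obius transformation $g$, whether or not it preserves orientation, is an
isometry from $G$ onto $g(G)$.
The metric goes back to Barbilian~\cite{barbilian} and was rediscovered by
Beardon~\cite{beardon}, who asked whether it has any other isometries.
We prove that it does not.

\begin{theorem}
\label{thm:mobius}
Let $G$ and $G'$ be open subsets of $\Rbar$, each with at least two boundary
points, and assume that $\alpha_G$ is a metric. Then, every surjective isometry
from $G$ to $G'$ is the restriction of a M\"obius transformation.
\end{theorem}

\begin{corollary}
If $\alpha_G$ is a metric, then its isometry group is the group of M\"obius
transformations preserving $G$. Two open sets on which the Apollonian distance
is a metric are isometric if and only if they are M\"obius equivalent.
\end{corollary}

Particular classes of domains were treated by Beardon~\cite{beardon}, by
Gehring and Hag~\cite{gehring_hag}, who dealt with the disc, and by
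Ibragimov~\cite{ibragimov}.

The closest results are those of H\"ast\"o and Ibragimov.
In~\cite{hi_planar}, they answered Beardon's question for open subsets of the
plane with at least three boundary points. In~\cite{hi_regular}, they answered
it in every dimension for open sets whose boundary satisfies a regularity
condition, which holds for instance when the boundary is $C^1$.
To our knowledge, the question has remained open for general sets when $n\ge3$.
In Theorem~\ref{thm:mobius}, the boundary may be arbitrarily rough, and $G$
need not be connected.

We also find the isometries when $\alpha_G$ fails to separate points.
After a M\"obius change of coordinates, we may suppose that
$\infty\in\partial G$ and that the affine hull of the finite boundary points is
$\R^k\times\{0\}$. The number $k$ is the dimension of the smallest sphere
containing $\partial G$, and is equal to $n$ if no hypersphere does.
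Let $K$ be the orthogonal group $O(n-k)$, acting on the last $n-k$ coordinates.

\begin{theorem}
\label{thm:general}
Let $G$ and $G'$ be open subsets of $\Rbar$, each with at least two boundary
points, and let $K$ be as above. A surjection $f\colon G\to G'$ is an isometry
if and only if there is a M\"obius transformation $g$ such that
$g(\partial G)=\partial G'$ and $f(x)\in g(Kx)$ for all $x\in G$.
\end{theorem}

This gives the higher-dimensional form of the three-point condition
in~\cite{hi_planar}.

\begin{corollary}
\label{cor:continuous}
Let $G$ be a domain in $\Rbar$ with at least two boundary points.
The continuous surjective isometries defined on $G$ are all M\"obius if and
only if $\partial G$ lies in no sphere of dimension $n-2$.
\end{corollary}

Our approach comes from Walsh's determination of the isometries of Hilbert
geometries~\cite{walsh_gauge}, which builds
on~\cite{walsh_hilbert,lemmens_walsh}. A Hilbert horofunction is the sum of a
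Funk horofunction and a reverse-Funk horofunction, and certain of the former
are logarithms of linear functionals. Walsh's idea is to let an isometry act on
the horofunctions, and then to discover what it does to each summand.

The Apollonian metric is, up to a factor of two, the restriction of a Hilbert
metric to a quadric hypersurface. Its horofunctions split in the same way, and
here every Funk summand is the logarithm of a linear functional.
An Apollonian isometry is given only on the quadric, however, so the theorems
of~\cite{walsh_gauge} do not apply to it, and we need another way of telling
the summands apart. We do this by a first-order analysis at the boundary.
Moving a boundary point along $\partial G$ varies both summands, whereas moving
it into $G$ along a normal varies only the reverse-Funk summand. Comparing the
two variations produces a set of fixed points of positive measure.

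Some of the ingredients are not new. The decomposition of $\alpha_G$ into two
one-sided halves appears in~\cite{hasto_linden,papadopoulos_troyanov}.
Reading cross ratios from the asymptotics of a distance is a standard device in
negative curvature~\cite{bourdon}, and boundary behaviour is also used in the
work of H\"ast\"o and Ibragimov. The new part of the argument is the passage
from the boundary to the interior without any regularity.

Section~\ref{sec:preliminaries} sets up the notation.
In Section~\ref{sec:horofunctions}, we compute the horofunctions, and reduce the
problem to isometries that preserve each of them. Such isometries are studied
near the boundary in Section~\ref{sec:contact}, and shown to be trivial in
Section~\ref{sec:fixed}. The results above are deduced in
Section~\ref{sec:isometries}, which ends with an example showing that
Theorem~\ref{thm:mobius} has no local version.

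\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $E$ is a compact subset of $\Rbar$ with at least two points, and
$\alpha$ is the pseudo-metric on $\Rbar\setminus E$ obtained by putting $E$ in
place of $\partial G$ in~(\ref{eqn:apollonian}). When a second such set $E'$ is
present, the objects associated to it carry a prime.

\subsection{The light cone}

Identify $\Rbar$ with the unit sphere of $\R^{n+1}$ by stereographic projection.
On $V:=\R^{n+1}\times\R$, consider the Lorentzian form
$B((u,s),(v,t)):=st-\dotprod{u}{v}$. For $x$ in the sphere, put $\hat x:=(x,1)$.
Then
\begin{align*}
B(\hat x,\hat y)=\tfrac12\chi(x,y)^2.
\end{align*}
A linear map $T$ that preserves $B$ and the forward light cone determines a
M\"obius transformation $g$ and a positive function $\mu$ through the equation
$T\hat x=\widehat{gx}/\mu(x)$. Every M\"obius transformation is obtained in this
way; see~\cite{ratcliffe}. We have
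\begin{align}
\label{eqn:conformal_factor}
\chi(gx,gy)^2=\mu(x)\mu(y)\chi(x,y)^2,
\qquad\text{for all $x,y\in\Rbar$}.
\end{align}

Let $V_E$ be the span of $\{\hat a\mid a\in E\}$. If $a$ and $b$ are distinct
points of $E$, then $B(\hat a+\hat b,\hat a+\hat b)>0$. So, $B$ is
non-degenerate on $V_E$, and is negative definite on its orthogonal complement.

\subsection{The gauge}

For $z\in\Rbar$ and $x\in\Rbar\setminus E$, let
\begin{align*}
m(z,x):=\max_{e\in E}\frac{\chi(z,e)}{\chi(x,e)}.
\end{align*}
This function is continuous and positive, and
$\alpha(x,y)=\log m(x,y)+\log m(y,x)$.
The number $m(z,x)^2$ is the gauge $\inf\{\lambda>0\mid\lambda\hat x-\hat z\in C\}$
of the open convex cone
\begin{align*}
C:=\{v\in V\mid \text{$B(v,\hat a)>0$ for all $a\in E$}\}.
\end{align*}
Thus, $2\alpha(x,y)$ is the Hilbert distance in $C$ between $\hat x$ and
$\hat y$.

For each $a\in E$, define
\begin{align}
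\label{eqn:horofunction}
h_a(x):=\log\chi(x,a)+\log m(a,x),
\qquad\text{for $x\in\Rbar\setminus E$}.
\end{align}
Up to scaling and an additive constant, the first term is the logarithm of the
linear functional $B(\cdot,\hat a)$, and the second is the reverse-Funk distance
from $\hat x$ to $\hat a$.
If $g$ is a M\"obius transformation and $E'=g(E)$,
then~(\ref{eqn:conformal_factor}) gives
\begin{align}
\label{eqn:covariance}
\alpha'(gx,gy)=\alpha(x,y)
\qquad\text{and}\qquad
h'_{ga}(gx)=h_a(x)+\log\mu(a).
\end{align}

We call the points $e\in E$ at which the maximum defining $m(a,x)$ is attained
the \emph{contact points} of $x$ and $a$, and denote the set of them by
$P(x,a)$. This set is compact, does not contain $a$, and is carried to
$P'(gx,ga)$ by $g$. It is also upper semicontinuous: if $x_j\to x\notin E$ and
$a_j\to a$ in $E$, and $e_j\in P(x_j,a_j)$, then all limit points of $(e_j)$
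belong to $P(x,a)$.

\subsection{Euclidean coordinates}

Suppose that $\infty\in E$. We then write $E_0:=E\setminus\{\infty\}$, and for
$z\in\R^n$ and $x\in\R^n\setminus E_0$ we put
\begin{align*}
\delta(x):=\dist(x,E_0)
\qquad\text{and}\qquad
M(z,x):=\max_{e\in E}\frac{|z-e|}{|x-e|}.
\end{align*}
The ratio is taken to be $1$ at $e=\infty$, so $M\ge1$.
From the formula for the chordal distance, we get
\begin{align*}
\alpha(x,y)=\log M(x,y)+\log M(y,x).
\end{align*}
The same formula shows that $\exp h_\infty$ is a constant multiple of
$1/\delta$, and that $\exp h_a$, for $a\in E_0$, is a constant multiple of
\begin{align*}
H_a(x):=|x-a|\,M(a,x).
\end{align*}
The set $P(x,\infty)$ consists of the points of $E_0$ nearest to $x$, and
$P(x,a)$ consists of the maximisers in the definition of $M(a,x)$.

\begin{lemma}
\label{lem:degenerate}
Suppose that $\infty\in E$ and that the affine hull of $E_0$ is
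$\R^k\times\{0\}$. Then, $\alpha(x,y)=0$ if and only if $y\in Kx$.

If $k<n$ and $G$ is an open set with boundary $E$, then either
$G=\R^n\setminus E_0$, or $E_0$ is a hyperplane and $G$ is one of the two open
half-spaces it bounds.
\end{lemma}

\begin{proof}
The distance vanishes precisely when $|x-e|=|y-e|$ for all $e\in E_0$.
Since $|x-e|^2-|y-e|^2$ is affine in $e$, this means that $x$ and $y$ have the
same norm and the same first $k$ coordinates.

The set $G$ is a non-empty union of components of $\R^n\setminus E_0$.
When $k<n$, the latter set is connected unless $E_0$ is a hyperplane.
\end{proof}

This justifies the criterion for $\alpha_G$ to be a metric that was given in the
introduction.

\subsection{Nearest points}

The following facts are classical.

\begin{lemma}
\label{lem:nearest}
Let $Z$ be a non-empty closed subset of $\R^n$.
\begin{enumerate}
\item
If $z_1$ and $z_2$ are points of $Z$ nearest to $x_1$ and $x_2$, respectively,
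then $\dotprod{x_1-x_2}{z_1-z_2}\ge0$.
\item
The points with only one nearest point in $Z$ form a dense $G_\delta$ subset of
$\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add the inequalities $|x_1-z_1|^2\le|x_1-z_2|^2$ and
$|x_2-z_2|^2\le|x_2-z_1|^2$.
For (ii), the diameter of the set of nearest points is upper semicontinuous, so
its zero set is a $G_\delta$. It vanishes along the open segment joining any
point to one of its nearest points.
\end{proof}

For $a\in\R^n$, let $I_az:=(z-a)/|z-a|^2$, with $I_a\infty:=0$.
If $\infty\in E$ and $a\in E_0$, then
\begin{align*}
|I_ax-I_ae|=\frac{|x-e|}{|x-a|\,|e-a|},
\qquad\text{for $e\in E\setminus\{a\}$}.
\end{align*}
Hence, $e$ is in $P(x,a)$ if and only if $I_ae$ is a point of the closed set
$I_a(E\setminus\{a\})$ nearest to $I_ax$.

The next lemma is an instance of Danskin's formula~\cite{danskin} for the
derivative of a maximum.

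\begin{lemma}
\label{lem:danskin}
Suppose that $\infty\in E$. Let $a\in E_0$ and $x\notin E$. As $z$ tends to $a$,
\begin{align*}
\log M(z,x)=\log M(a,x)-\min_{e\in P(x,a)}\dotprod{z-a}{I_ae}+o(|z-a|).
\end{align*}
\end{lemma}

\begin{proof}
Uniformly for $e\in E$ outside any given neighbourhood of $a$, we have
\begin{align*}
\log\frac{|z-e|}{|x-e|}
   =\log\frac{|a-e|}{|x-e|}-\dotprod{z-a}{I_ae}+O(|z-a|^2).
\end{align*}
Taking $e$ in $P(x,a)$ gives the lower bound. For the upper bound, take $e$ to
be a maximiser for $M(z,x)$. The first term on the right is at most
$\log M(a,x)$, and these maximisers accumulate only on $P(x,a)$ as $z\to a$.
\end{proof}

\section{The horofunction boundary of the Apollonian geometry}
\label{sec:horofunctions}

Choose a base-point $o\notin E$. A \emph{horofunction} is a pointwise limit of
functions $\alpha(\cdot,y_j)-\alpha(o,y_j)$, where $\alpha(o,y_j)$ tends to
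infinity. Write $d(y):=\min_{e\in E}\chi(y,e)$ and
$\lambda(a):=\exp h_a(o)$.

\begin{proposition}
\label{prop:horofunctions}
Let $(x_j)$ and $(y_j)$ be sequences in $\Rbar\setminus E$.
\begin{enumerate}
\item
The function $\alpha(o,\cdot)+\log d(\cdot)$ is bounded on $\Rbar\setminus E$.
\item
If $y_j\to a\in E$, then $\alpha(x,y_j)-\alpha(o,y_j)$ converges to
$h_a(x)-h_a(o)$, for each $x\notin E$.
\item
If $x_j\to a\in E$ and $y_j\to b\in E$, then
\begin{align*}
\exp\big(\alpha(x_j,y_j)-\alpha(o,x_j)-\alpha(o,y_j)\big)
   \to\frac{\chi(a,b)^2}{\lambda(a)\lambda(b)}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
The triangle inequality gives $m(z,y)\le1+\chi(z,y)/d(y)$. Using a point of $E$
chordally nearest to $y$, we get $m(z,y)\ge\chi(z,y)/d(y)-1$. So,
\begin{align*}
\big|m(z,y)d(y)-\chi(z,y)\big|\le d(y).
\end{align*}
Therefore, $m(z,y)d(y)$ extends continuously to $\Rbar\times\Rbar$, taking the
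value $\chi(z,a)$ when $y=a\in E$.

It follows that, for fixed $x\notin E$, the function
\begin{align*}
y\mapsto d(y)\exp\alpha(x,y)=m(x,y)d(y)\cdot m(y,x)
\end{align*}
extends to a positive continuous function on $\Rbar$, whose value at $a\in E$ is
$\exp h_a(x)$. This proves (i) and (ii). Also,
$d(x_j)d(y_j)\exp\alpha(x_j,y_j)$ converges to $\chi(a,b)^2$ in the situation
of (iii), and the result follows.
\end{proof}

So, the horofunctions of $(G,\alpha_G)$ are the functions $h_a-h_a(o)$, with
$a\in\partial G$.

\begin{lemma}
\label{lem:topology}
Let $X$ be a relatively closed subset of $\Rbar\setminus E$ on which $\alpha$ is
a metric. Then, $\alpha$ induces the usual topology on $X$.
\end{lemma}

\begin{proof}
The function $\alpha$ is continuous. Conversely, if $\alpha(x_j,x)\to0$ in $X$,
then $(x_j)$ stays in a compact subset of $X$, by
Proposition~\ref{prop:horofunctions}(i). Each of its limit points is at distance
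zero from $x$, and so equals $x$.
\end{proof}

We now show that an isometry acts on the horofunctions as a linear map of $V$
does.

\begin{proposition}
\label{prop:normalise}
Let $f\colon G\to G'$ be a surjective isometry, and let $E:=\partial G$.
There is a M\"obius transformation $g$ such that $g(E)=\partial G'$ and
\begin{align*}
h_a(g^{-1}fx)=h_a(x),
\qquad\text{for all $a\in E$ and $x\in G$}.
\end{align*}
\end{proposition}

\begin{proof}
Let $E':=\partial G'$, and take base-points $o\in G$ and $o':=f(o)$.
Suppose that $y_j\in G$ converges to $a\in E$. By
Proposition~\ref{prop:horofunctions}(i), every limit point of $(fy_j)$ lies in
$E'$. If $a'$ and $b'$ are two such limit points, then part (iii), applied on
both sides, gives $\chi(a',b')=0$. So, $(fy_j)$ converges. By interlacing
sequences, we see that the limit depends only on $a$, and we denote it $fa$.

The resulting map $E\to E'$ is surjective. Indeed, given $a'\in E'$, choose
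$y_j\in G$ with $fy_j\to a'$. By (i), a subsequence of $(y_j)$ converges to a
point $a$ of $E$, and $fa=a'$.

Put $\mu(a):=\lambda'(fa)/\lambda(a)$. Parts (iii) and (ii) give, for
$a,b\in E$ and $x\in G$,
\begin{align}
\label{eqn:gram}
\chi(fa,fb)^2&=\mu(a)\mu(b)\chi(a,b)^2,\\
\label{eqn:push}
h'_{fa}(fx)&=h_a(x)+\log\mu(a).
\end{align}
By~(\ref{eqn:gram}), the assignment $\hat a\mapsto\widehat{fa}/\mu(a)$ preserves
$B$. Since $B$ is non-degenerate on $V_E$ and on $V_{E'}$, it extends to a linear
isometry from $V_E$ onto $V_{E'}$. The orthogonal complements of these spaces
are negative definite and of equal dimension, so it extends further to a linear
isometry $T$ of $V$. This map preserves the forward light cone, because it sends
some vector of that cone into it.

Let $g$ be the M\"obius transformation determined by $T$. On $E$, it agrees with
$f$, and its factor in~(\ref{eqn:conformal_factor}) is $\mu$.
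Comparing~(\ref{eqn:covariance}) with~(\ref{eqn:push}) completes the proof.
\end{proof}

This does not yet determine $f$, because horofunctions need not separate points.
For example, let $E$ consist of the four points $\pm1$ and $\pm\frac34i$ of the
complex plane. They lie on no circle, so $\alpha$ is a metric. But a short
calculation shows that $h_a(0)=h_a(\infty)$ for all four points $a$.

\section{Contact points}
\label{sec:contact}

In this section and the next, $G$ is an open set with boundary $E$, and $f$ is a
homeomorphism from $G$ onto an open subset of $\Rbar\setminus E$. We abbreviate
$f(x)$ to $x'$, and we assume that
\begin{align}
\label{eqn:normalised}
\alpha(x',y')=\alpha(x,y)
\quad\text{and}\quad
h_a(x')=h_a(x),
\qquad\text{for all $x,y\in G$ and $a\in E$}.
\end{align}
We also assume that one of the following holds:
\begin{itemize}
\item[(A)] $E$ lies in no hypersphere;
\item[(B)] $E$ lies in exactly one hypersphere $\Sigma$, and $x$ and $x'$ never
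lie in different components of $\Rbar\setminus\Sigma$.
\end{itemize}
Our aim is to show that $f$ is the identity.

By~(\ref{eqn:covariance}), these assumptions are unaffected by a M\"obius change
of coordinates. We always use coordinates in which $\infty\in E$. Then, the
second half of~(\ref{eqn:normalised}) reads
\begin{align}
\label{eqn:invariants}
\delta(x')=\delta(x)
\quad\text{and}\quad
H_a(x')=H_a(x),
\qquad\text{for all $x\in G$ and $a\in E_0$}.
\end{align}
If $0\in E$, then the linear span of $E_0$ is $\R^n$ in case (A), and is the
hyperplane $\Sigma\cap\R^n$ in case (B).

A unit vector $\nu$ is an \emph{inner normal} at $a\in E_0$ if, for some
$\rho>0$, the open ball with centre $a+\rho\nu$ and radius $\rho$ is contained
in $G$. When $a=0$, this implies that
\begin{align}
\label{eqn:ball}
2\rho\dotprod{\nu}{e}\le|e|^2,
\qquad\text{for all $e\in E_0$},
\end{align}
and so
\begin{align}
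\label{eqn:ray}
|t\nu-e|^2\ge t^2+(1-t/\rho)|e|^2,
\qquad\text{for all $e\in E_0$ and $0<t<\rho$}.
\end{align}

Let $E^*$ be the set of points of $E$ that lie on the boundary of some open ball
contained in $G$. A finite point is in $E^*$ exactly when it has an inner normal.
If $x\in G$ and $a\in P(x,\infty)$, then $(x-a)/|x-a|$ is an inner normal at $a$.
Since $E$ is the boundary of $G$, it follows that $E^*$ is dense in $E$.

The first lemma says that, on approaching the boundary along a normal, the Funk
summand has no first-order term.

\begin{lemma}
\label{lem:funk_flat}
Suppose that $0\in E$ and that the unit vector $\nu$ satisfies~(\ref{eqn:ball})
for some $\rho>0$. Let $y$ run through a sequence in $\R^n\setminus E_0$ along
which $t:=|y|\to0$ and $y/t\to\nu$. Then, for each $z\in\R^n\setminus\{0\}$,
\begin{align*}
M(z,y)\,\delta(y)=|z|+o(t).
\end{align*}
\end{lemma}

\begin{proof}
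We claim that if the points $e\in E_0$ satisfy $|y-e|\le t+O(t^2)$, then
$e=o(t)$. Indeed, $e=O(t)$, and squaring and using~(\ref{eqn:ball}) gives
\begin{align*}
|e|^2\le2\dotprod{y}{e}+O(t^3)
   =2t\dotprod{\nu}{e}+o(t^2)
   \le t|e|^2/\rho+o(t^2)=o(t^2).
\end{align*}

The claim applies to a point $e$ of $E_0$ nearest to $y$, because $0\in E_0$.
Hence, $M(z,y)\delta(y)\ge|z-e|=|z|+o(t)$.

Now let $e$ be a maximiser for $M(z,y)$. We have $M(z,y)\ge|z|/t$. So, for small
$t$, the point $e$ is finite and
\begin{align*}
|z|\,|y-e|\le t|z-e|\le t|z-y|+t|y-e|.
\end{align*}
This gives $|y-e|\le t+O(t^2)$, and the claim applies again. Since
$\delta(y)\le|y-e|$, we obtain $M(z,y)\delta(y)\le|z-e|=|z|+o(t)$.
\end{proof}

\begin{lemma}
\label{lem:almost_fixed}
Let $\nu$ be an inner normal at $a\in E_0$. Then,
$f(a+t\nu)=a+t\nu+o(t)$ as $t$ decreases to zero.
\end{lemma}

\begin{proof}
Translate so that $a=0$, and let $y:=t\nu$, with $0<t<\rho$.
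By~(\ref{eqn:ray}), we have $\delta(y)=t$ and $M(0,y)\le(1-t/\rho)^{-1/2}$.
So,~(\ref{eqn:invariants}) gives
\begin{align*}
|y'|\ge\delta(y')=t
\qquad\text{and}\qquad
|y'|\,M(0,y')\le t(1-t/\rho)^{-1/2}.
\end{align*}
As $M(0,y')\ge1$, we deduce that $|y'|/t\to1$, and also that
$M(0,y')\le(1-t/\rho)^{-1/2}$. The last inequality implies that
\begin{align*}
2\dotprod{y'}{e}\le|y'|^2+t|e|^2/\rho,
\qquad\text{for all $e\in E_0$}.
\end{align*}

Take any sequence of values of $t$ tending to zero along which $y'/t$ converges,
say to $\tilde\nu$. Dividing the inequality above by $t$ and passing to the
limit, we see that $\tilde\nu$ is a unit vector satisfying~(\ref{eqn:ball}).
So, Lemma~\ref{lem:funk_flat} applies both to $y$ and to $y'$.
For $c\in E_0\setminus\{0\}$, the equation
$H_c(y')\delta(y')=H_c(y)\delta(y)$ becomes
\begin{align*}
|y'-c|\big(|c|+o(t)\big)=|y-c|\big(|c|+o(t)\big).
\end{align*}
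Comparing the terms of order $t$ yields $\dotprod{c}{\tilde\nu-\nu}=0$.

In case (A), it follows that $\tilde\nu=\nu$. In case (B), the unit vectors $\nu$
and $\tilde\nu$ have the same projection onto $\Sigma$, and do not point to
opposite sides of it. So, again, $\tilde\nu=\nu$.
\end{proof}

We can now isolate a derivative of the reverse-Funk summand. Here we use that
$f$ preserves distances between points of $G$, and not only the horofunctions.

\begin{lemma}
\label{lem:normal_derivative}
Let $\nu$ be an inner normal at $a\in E_0$. Then, for all $x\in G$,
\begin{align*}
\min_{e\in P(x,a)}\dotprod{\nu}{I_ae}=\min_{e\in P(x',a)}\dotprod{\nu}{I_ae}.
\end{align*}
\end{lemma}

\begin{proof}
Again assume that $a=0$, and let $y:=t\nu$. By Lemmas~\ref{lem:funk_flat}
and~\ref{lem:danskin},
\begin{align*}
\alpha(x,y)+\log\delta(y)
   &=\log\big(M(x,y)\delta(y)\big)+\log M(y,x)\\
   &=\log H_0(x)-t\min_{e\in P(x,0)}\dotprod{\nu}{I_0e}+o(t).
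\end{align*}
By Lemma~\ref{lem:almost_fixed}, we have $y'=t\nu+o(t)$, so the same expansion
holds with $x'$ and $y'$ in place of $x$ and $y$. The left-hand sides of the two
expansions are equal, and so are the constant terms. Hence, the coefficients of
$t$ agree.
\end{proof}

For $a\in E_0$, let $L_a$ be the linear span of the limit points of
$(c-a)/|c-a|$ as $c$ tends to $a$ in $E_0\setminus\{a\}$. If $a$ is isolated in
$E$, then $L_a:=\{0\}$. By compactness of the unit sphere,
\begin{align}
\label{eqn:tangent_space}
\dist(c-a,L_a)=o(|c-a|),
\qquad\text{as $c\to a$ in $E_0$}.
\end{align}

The next proposition is the main step of the proof.

\begin{proposition}
\label{prop:contact}
Let $a\in E^*$ and $x\in G$. Then, $P(x,a)$ and $P(x',a)$ have a point in common.
If $a$ is finite, then $I_ax-I_ax'$ is orthogonal to $L_a$.
\end{proposition}

\begin{proof}
The first assertion is M\"obius invariant, so we may assume that $a$ is finite,
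and then that $a=0$. Write $I:=I_0$ and $L:=L_0$.

Each assertion holds on a relatively closed subset of $G$, since $f$ is
continuous and $P$ is upper semicontinuous. It therefore suffices to consider a
dense set of points $x$. By Lemma~\ref{lem:nearest}(ii), the points $x$ for which
$P(x,0)$ is a singleton form a dense $G_\delta$ subset of $\R^n\setminus E_0$.
Since $f$ is a homeomorphism onto an open set, Baire's theorem allows us to
assume that $P(x,0)=\{e\}$ and $P(x',0)=\{\tilde e\}$. Put
\begin{align*}
p:=Ix-Ix'
\qquad\text{and}\qquad
q:=Ie-I\tilde e.
\end{align*}
By Lemma~\ref{lem:nearest}(i), we have $\dotprod{p}{q}\ge0$.

First, we vary the boundary point along $E$. By Lemma~\ref{lem:danskin}, as
$c\to0$ in $E_0$,
\begin{align*}
\log H_c(x)=\log|x-c|+\log M(c,x)=\log H_0(x)-\dotprod{c}{Ix+Ie}+o(|c|).
\end{align*}
There is a similar expansion at $x'$. Subtracting and
using~(\ref{eqn:invariants}), we get $\dotprod{c}{p+q}=o(|c|)$. So, $p+q$ is
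orthogonal to $L$.

Next, we vary it into $G$. Let $\nu_0$ be an inner normal at $0$, let $v$ be a
vector orthogonal to $L$ with $|v|<1$, and put $\nu:=(\nu_0+v)/|\nu_0+v|$.
This vector need not be an inner normal, but we can approximate it by inner
normals at nearby points, as is usual in non-smooth
analysis~\cite[Chapter~6]{rockafellar_wets}.
Since $\dotprod{\nu}{\nu_0}>0$, the point $t\nu$ lies in $G$ for small $t>0$.
Let $a_t$ be a point of $E_0$ nearest to it. From $|t\nu-a_t|\le t$, we get
$|a_t|\le2t$ and
\begin{align*}
|a_t|^2\le2t\dotprod{\nu}{a_t}.
\end{align*}
But $\dotprod{\nu_0}{a_t}\le O(|a_t|^2)$ by~(\ref{eqn:ball}), and
$\dotprod{v}{a_t}=o(|a_t|)$ by~(\ref{eqn:tangent_space}). Therefore, $a_t=o(t)$.
So, the inner normals
\begin{align*}
\nu_t:=\frac{t\nu-a_t}{|t\nu-a_t|}
\end{align*}
at the points $a_t$ converge to $\nu$.

Apply Lemma~\ref{lem:normal_derivative} to $\nu_t$ and $a_t$, and let $t$ tend to
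zero. By upper semicontinuity, the sets $P(x,a_t)$ and $P(x',a_t)$ shrink to $e$
and $\tilde e$, respectively. We obtain $\dotprod{\nu_0+v}{q}=0$. As this holds
for all small $v$ orthogonal to $L$, the vector $q$ lies in $L$.

Combining the three facts we have found,
\begin{align*}
0=\dotprod{p+q}{q}\ge|q|^2.
\end{align*}
Hence, $q=0$. This means that $e=\tilde e$, and that $p$ is orthogonal to $L$.
\end{proof}

\section{Fixed points}
\label{sec:fixed}

We keep the assumptions of the previous section, and now choose the coordinates
so that $\infty\in E^*$. Let $F$ be the set of fixed points of $f$, which is
relatively closed in $G$. Let $G^\circ:=G$ in case (A), and
$G^\circ:=G\setminus\Sigma$ in case (B). In both cases, $G^\circ$ is open and
dense in $G$.

\begin{lemma}
\label{lem:fixed_segment}
Let $\nu$ be an inner normal at $a\in E_0$. In case \textup{(B)}, assume that
$\nu$ is not parallel to $\Sigma$. Then, $a+t\nu\in F$ for all sufficiently small
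$t>0$.
\end{lemma}

\begin{proof}
Assume that $a=0$. Let $y:=t\nu$, with $0<t<\rho$, and put $w:=y-y'$.

By~(\ref{eqn:ray}), we have $P(y,\infty)=\{0\}$. So,
Proposition~\ref{prop:contact}, applied at $\infty$, shows that $0$ is a point of
$E_0$ nearest to $y'$. Hence, $|y'|=\delta(y')=t=|y|$, and consequently
\begin{align}
\label{eqn:difference}
|y'-z|^2-|y-z|^2=2\dotprod{w}{z},
\qquad\text{for all $z\in\R^n$}.
\end{align}
Moreover, $I_0y-I_0y'=w/t^2$. So, the same proposition, applied at $0$, shows
that $w$ is orthogonal to $L_0$.

Fix $c\in E^*\setminus\{0,\infty\}$. Applying the proposition a third time,
choose $e$ in $P(y,c)\cap P(y',c)$. This point depends on $t$. For small $t$, it
is finite, since $|c-e|/|y-e|\ge|c|/t$. Squaring this inequality and
using~(\ref{eqn:ray}), we get
\begin{align*}
|c|^2(1-t/\rho)|e|^2\le t^2\big(|c-e|^2-|c|^2\big)
   \le t^2\big(|e|^2+2|c|\,|e|\big).
\end{align*}
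It follows that $e=O(t^2)$. So, by~(\ref{eqn:tangent_space}),
$\dist(e,L_0)=o(t^2)$.

Since $e$ is a contact point for both $y$ and $y'$, the equation
$H_c(y')=H_c(y)$ says that
\begin{align*}
\frac{|y'-c|}{|y-c|}=\frac{|y'-e|}{|y-e|}.
\end{align*}
We square this and use~(\ref{eqn:difference}), together with $|y-e|\ge t$ and the
orthogonality of $w$ to $L_0$. The result is
\begin{align}
\label{eqn:small}
\frac{|\dotprod{w}{c}|}{|y-c|^2}
   =\frac{|\dotprod{w}{e}|}{|y-e|^2}
   \le|w|\,\frac{\dist(e,L_0)}{t^2}
   =|w|\,o(1).
\end{align}

Suppose that $w\ne0$ for arbitrarily small $t$. Then, $w/|w|$ has a limit point
$\omega$ as $t\to0$. By~(\ref{eqn:small}), the unit vector $\omega$ is orthogonal
to every finite point of $E^*$, and so, by density, to all of $E_0$.
Also, $\dotprod{w}{y+y'}=0$, and $(y+y')/2t$ converges to $\nu$ by
Lemma~\ref{lem:almost_fixed}. So, $\omega$ is orthogonal to $\nu$.
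This is impossible, because $E_0$ and $\nu$ together span $\R^n$.
\end{proof}

\begin{lemma}
\label{lem:positive_measure}
If $W$ is a component of $G^\circ$, then $F\cap W$ has positive Lebesgue measure.
\end{lemma}

\begin{proof}
For each $x\in W$, choose a point $a(x)$ of $E_0$ nearest to $x$. For each
integer $j\ge1$, let
\begin{align*}
\phi_j(x):=a(x)+\frac1j\big(x-a(x)\big).
\end{align*}
The segment from $x$ to $a(x)$, with the endpoint $a(x)$ removed, lies in $W$.
Its direction is an inner normal at $a(x)$, which in case (B) is not parallel to
$\Sigma$. So, by Lemma~\ref{lem:fixed_segment}, $W$ is the union of the sets
$W_j:=\{x\in W\mid\phi_j(x)\in F\cap W\}$.

By Lemma~\ref{lem:nearest}(i), for $x,z\in W$,
\begin{align*}
\dotprod{\phi_j(x)-\phi_j(z)}{x-z}\ge|x-z|^2/j.
\end{align*}
So, $\phi_j$ is injective and its inverse is $j$-Lipschitz. Thus, each $W_j$ is a
Lipschitz image of a subset of $F\cap W$. If the latter set had measure zero,
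then so would $W$.
\end{proof}

We say that a unit vector $v$ is \emph{tangent to $F$} at $x_0$ if
$\dist(x_0+rv,F)=o(r)$ as $r$ decreases to zero.

\begin{lemma}
\label{lem:spread}
Let $x_0\in F\cap G^\circ$. Suppose that, for every unit vector $v$, at least one
of $v$ and $-v$ is tangent to $F$ at $x_0$. Then, $F$ contains a neighbourhood of
$x_0$.
\end{lemma}

\begin{proof}
For $a,b\in E$, let $u_{ab}(x):=\log|x-a|-\log|x-b|$, where any term involving
$\infty$ is left out. So,
\begin{align*}
\alpha(x,z)=\max_{a,b\in E}\big(u_{ab}(x)-u_{ab}(z)\big).
\end{align*}
Near $x_0$, the gradients of these functions are uniformly bounded and
equicontinuous, and $\nabla u_{ab}(x_0)=I_{x_0}b-I_{x_0}a$.
No hypersphere through $x_0$ contains $E$, so $I_{x_0}(E)$ lies in no hyperplane.
Therefore,
\begin{align*}
\|v\|:=\max_{a,b\in E}\dotprod{\nabla u_{ab}(x_0)}{v}>0,
\qquad\text{for all $v\ne0$}.
\end{align*}

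Suppose that some sequence $x_j\notin F$ converges to $x_0$. Then, $x_j'$ also
converges to $x_0$. Pass to a subsequence, and call the two points $x_j$ and
$x_j'$ by the names $p_j$ and $q_j$, in such an order that
$(q_j-p_j)/|q_j-p_j|$ converges to a vector $v$ with $-v$ tangent to $F$ at $x_0$.
Choose $r_j\to0$ so that $|p_j-x_0|+|q_j-x_0|=o(r_j)$, and then $z_j\in F$ with
$z_j=x_0-r_jv+o(r_j)$. Since $z_j$ is fixed by $f$,
\begin{align}
\label{eqn:equidistant}
\alpha(q_j,z_j)=\alpha(p_j,z_j).
\end{align}

Let $u_j$ be one of the functions $u_{ab}$ for which
$\alpha(p_j,z_j)=u_j(p_j)-u_j(z_j)$. Uniformly in $a$ and $b$, we have
\begin{align*}
u_{ab}(p_j)-u_{ab}(z_j)=r_j\dotprod{\nabla u_{ab}(x_0)}{v}+o(r_j).
\end{align*}
So, $\dotprod{\nabla u_j(x_0)}{v}$ converges to $\|v\|$. It follows that
\begin{align*}
\alpha(q_j,z_j)-\alpha(p_j,z_j)\ge u_j(q_j)-u_j(p_j)
   =|q_j-p_j|\big(\|v\|+o(1)\big).
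\end{align*}
The right-hand side is positive for large $j$,
contradicting~(\ref{eqn:equidistant}).
\end{proof}

\begin{proposition}
\label{prop:identity}
Under the assumptions of Section~\ref{sec:contact}, the map $f$ is the identity
on $G$.
\end{proposition}

\begin{proof}
Let $W$ be a component of $G^\circ$, and let $U$ be the interior of $F\cap W$.
By Lemma~\ref{lem:positive_measure}, the set $F\cap W$ contains a point of
Lebesgue density. Every unit vector is tangent to $F$ at such a point. So, $U$ is
non-empty, by Lemma~\ref{lem:spread}.

Suppose that $U\ne W$. Then, $U$ has a boundary point in $W$. Choose a point of
$U$ close to it, and consider the largest open Euclidean ball in $U$ having this
centre. Its closure is contained in $W$, and hence in $F$, and its boundary
contains a point $x_0\notin U$. The unit vectors in a closed half-space are all
tangent to $F$ at $x_0$. Lemma~\ref{lem:spread} now gives $x_0\in U$, which is a
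contradiction.

So, $F$ contains $G^\circ$, and by continuity it is all of $G$.
\end{proof}

\section{Isometries of the Apollonian metric}
\label{sec:isometries}

Let $E:=\partial G$. We use the coordinates described before
Theorem~\ref{thm:general}, and write $\R^k$ for $\R^k\times\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A map of the stated form is an isometry, by Lemma~\ref{lem:degenerate}
and~(\ref{eqn:covariance}).

Conversely, let $f\colon G\to G'$ be a surjective isometry, and let $g$ be given
by Proposition~\ref{prop:normalise}. The map $f_0:=g^{-1}\circ f$ sends $G$ onto
the open set $G_0:=g^{-1}(G')$, whose boundary is $E$. It preserves $\alpha$ and
each of the functions $h_a$. We must show that $f_0(x)\in Kx$ for all $x\in G$.

If $k=n$, then $\alpha$ is a metric on $\Rbar\setminus E$. So, $f_0$ is a
homeomorphism, by Lemma~\ref{lem:topology}. We are in case (A), and
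Proposition~\ref{prop:identity} shows that $f_0$ is the identity.

If $k=0$, then $E=\{0,\infty\}$ and $K=O(n)$. In this case, the invariance of
$h_\infty$ says that $|f_0(x)|=|x|$, as required.

Suppose finally that $1\le k<n$. Define $\pi\colon\R^n\to\R^{k+1}$ by
\begin{align*}
\pi(x):=\big(x_1,\dots,x_k,|(x_{k+1},\dots,x_n)|\big).
\end{align*}
Its fibres are the orbits of $K$. Regard $E$ also as a subset of
$\R^{k+1}\cup\{\infty\}$. The map $\pi$ preserves the distance to each point of
$E_0$, and hence preserves $\alpha$, $\delta$, and each $H_a$.
By Lemma~\ref{lem:degenerate}, both $\pi(G)$ and $\pi(G_0)$ are equal to
\begin{align*}
X:=\{x\in\R^{k+1}\mid x_{k+1}\ge0\}\setminus E_0,
\end{align*}
and $\alpha$ is a metric on $X$. So, $f_0$ descends to an isometry $\bar f$ of $X$
onto itself, satisfying $\bar f\circ\pi=\pi\circ f_0$.

By Lemma~\ref{lem:topology}, the map $\bar f$ is a homeomorphism. By invariance
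of domain, it preserves the open upper half-space, and therefore also the set
$\R^k\setminus E_0$. We may thus extend it, by reflection in $\R^k$, to a
homeomorphism of $\R^{k+1}\setminus E_0$ that preserves each side of $\R^k$.
This open set has boundary $E$. The reflection changes no distance to a point of
$E_0$, so the extension satisfies~(\ref{eqn:normalised}). We are now in case (B),
in dimension $k+1$. Proposition~\ref{prop:identity} shows that $\bar f$ is the
identity, which is what we needed.
\end{proof}

In the next two proofs, $f_0:=g^{-1}\circ f$ and $G_0:=f_0(G)$ are as above. When
$k=n-1$, we denote by $\sigma$ the reflection in $\R^k$, so that $K$ consists of
$\sigma$ and the identity.

\begin{proof}[Proof of Theorem~\ref{thm:mobius}]
If $k=n$, then $K$ is trivial, and $f$ is the restriction of $g$.
Otherwise, since $\alpha_G$ is a metric, Lemma~\ref{lem:degenerate} shows that
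$k=n-1$ and that $G$ is an open half-space. For each $x\in G$, the set $G_0$
contains exactly one of $x$ and $\sigma x$, namely $f_0(x)$. By the same lemma,
$G_0$ is also a half-space bounded by $E_0$. So, $f_0$ is the restriction of
either the identity or $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
The condition on $\partial G$ is that $k\ge n-1$. If $k=n$, or if $G$ is a ball,
then Theorem~\ref{thm:mobius} applies.

In the remaining case with $k=n-1$, the set $E_0$ is not the whole hyperplane,
since $G$ is connected. So, $G=G_0=\R^n\setminus E_0$. If $f$ is continuous, then
on each open half-space bounded by $\R^k$ the map $f_0$ is either the identity or
$\sigma$. Because $f_0$ is surjective, the same alternative holds on both. Also,
$f_0$ fixes the points of $\R^k\setminus E_0$. Hence, $f$ is M\"obius.

If $k\le n-2$, then $G=\R^n\setminus E_0$. Let $\theta\colon[0,\infty)\to\R$ be
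continuous, equal to zero on $[0,1]$, and not constant. Map each $x\in G$ to the
point obtained by rotating its last two coordinates through the angle
$\theta(\dist(x,\R^k))$. This is a homeomorphism of $G$ that preserves each orbit
of $K$, and so it is an isometry. It fixes a non-empty open set pointwise without
being the identity, and therefore is not M\"obius.
\end{proof}

We finish by showing that isometries defined on only part of $G$ need not be
M\"obius. Let $E$ consist of the vertices $a_0,\dots,a_n$ of a simplex in $\R^n$,
together with an interior point $b$, and let $G:=\Rbar\setminus E$. No hypersphere
contains $E$, so $\alpha_G$ is a metric.

Take distinct points $x$ and $y$ near $\infty$. The level set of
$e\mapsto\chi(x,e)/\chi(y,e)$ through $b$ is a hypersphere separating $x$ from
$y$, and so passes near $\infty$. In the vicinity of the simplex, it is therefore
close to a hyperplane through $b$, and has vertices on both sides of it. So, $b$
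plays no part in $\alpha_G(x,y)$. It follows that
\begin{align*}
x\mapsto\big(\log\chi(x,a_0),\dots,\log\chi(x,a_n)\big)
\end{align*}
is an isometry from a neighbourhood of $\infty$ into $\R^{n+1}/\R(1,\dots,1)$,
with the norm $\max_iu_i-\min_iu_i$. The image is open, by invariance of domain.
Small translations of this normed space thus give isometries between open subsets
of $G$.

If one of these were M\"obius, it would multiply each ratio
$\chi(x,a_i)/\chi(x,a_j)$ by a constant, and would therefore fix every vertex. It
would then be the identity or the reflection in the circumscribed sphere, and both
of these leave the ratios unchanged. So, no non-zero translation gives a M\"obius
map.

\end{document}
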